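# The optimal rate for fair statistical decision problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aswani and Olfat minimize risk subject to independence of the decision from a protected vector, replacing independence by a hierarchy of polynomial moment constraints. They bound the remaining dependence, in a Zolotarev metric, by $O(1/\log n)$ for bounded data and $O((\log n)^{-1/4})$ for sub-Gaussian data. We construct a polynomial hierarchy that is consistent for every distribution. Under a moment of any positive order it attains $O(\sqrt{(p+r)\log n/n})$, where $p$ and $r$ are the dimensions of the features and of the protected vector. We prove a matching lower bound for all procedures, including the logarithm and both dimensions. For the original hierarchy, we show that no choice of levels and tolerances beats $1/\log n$ in the worst case. Nevertheless, for each fixed light-tailed distribution, that hierarchy is exact at a finite level and converges at a polynomial rate.

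## 1. Setting and previous results

We observe $n\ge2$ independent copies of $(X,Y,Z)$. The protected vector is $Z\in\mathbb R^r$ and the feature vector is $\Omega=\omega(X,Z)\in\mathbb R^p$. A decision rule is $B\Omega$, with $B$ in a compact set $\mathcal B\subset\mathbb R^{d\times p}$. Rescaling $B$ and $\Omega$ inversely, we assume $\|B\|_F\le1$ on $\mathcal B$. Put $W=(Z,\Omega)$ and $v=p+r$, and let $|\cdot|$ be the Euclidean norm.

The risk is $R(B)$, its sample version is $R_n(B)$, and $r_n=\sup_{\mathcal B}|R_n-R|$. The set of fair rules, assumed nonempty, and the best fair risk are
$$\mathcal S=\{B\in\mathcal B: B\Omega\text{ is independent of }Z\},\qquad R^*=\inf_{\mathcal S}R .$$

Covariances are bilinear, without conjugation, and $\operatorname{Cov}_n$ is covariance under the empirical law. For $w=(s,t)\in\mathbb R^{r+d}$ let
$$D_B(w)=\operatorname{Cov}\big(e^{is\cdot Z},e^{it\cdot B\Omega}\big).$$
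As in [1], unfairness is the Zolotarev distance between the joint law and the product of its marginals:
$$\mathbb H(B)=\sup_{|u|=1}\ \inf_{T>0}\ \max\Big\{\tfrac12\sup_{|\zeta|\le T}|D_B(\zeta u)|,\ \frac1T\Big\}.$$
The definition gives $\mathbb H\le1$ and, for all $w\ne0$ and $T>0$,
$$\min\Big\{\frac{|D_B(w)|}2,\frac1{|w|}\Big\}\le\mathbb H(B)\le\max\Big\{\tfrac12\sup_{|w'|\le T}|D_B(w')|,\frac1T\Big\}.\tag{1}$$
Since $|D_B|\le2$, the left inequality implies
$$|D_B(w)|\le2\,\mathbb H(B)\max\{1,|w|\}.\tag{2}$$

**The original hierarchy.** Define
$$\Xi_{m,q}(B)=\mathbb E[Z^{\otimes m}\otimes(B\Omega)^{\otimes q}]-\mathbb E[Z^{\otimes m}]\otimes\mathbb E[(B\Omega)^{\otimes q}],$$
and let $\widehat\Xi_{m,q}$ be its empirical version. The fair optimization problem of [1] is
$$\min_{B\in\mathcal B}R_n(B)\quad\text{subject to}\quad\|\widehat\Xi_{m,q}(B)\|_\infty\le\Delta_{m,q}\quad(1\le m\le\mathfrak g,\ 1\le q\le\mathfrak h).\tag{FO}$$

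For bounded data and levels $\mathfrak g,\mathfrak h\to\infty$, Theorems 4 and 5 of [1] give consistency. The main finite-sample result, Theorem 6, states that with high probability
$$R(\widehat B)\le R^*+2r_n,\qquad \mathbb H(\widehat B)=O(1/\log n).$$
For sub-Gaussian data the rate is $O((\log n)^{-1/4})$ (Theorem 10). With only finitely many moments, the bound does not tend to zero (Theorem 11). To my knowledge, these are the best bounds stated for this problem in $\mathbb H$.

**Other criteria.** Agarwal, Dudík and Wu [2] obtain Kolmogorov disparity $\widetilde O(n^{-1/2})$ for randomized scalar predictors and finite-valued $Z$. Ni and Huo [3] prove uniform concentration for kernel criteria such as the Hilbert–Schmidt independence criterion (HSIC), and apply it to the fairness penalties of [4]. Recent work treats finitely many groups [5], or parity of conditional means for continuous attributes [6].

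Even a parametric rate in Kolmogorov disparity or Gaussian HSIC does not give the rate proved here. Let the decision $U$ be uniform on $[-1,1]$, and let $Z=\pm1$ with $\mathbb E[Z\mid U]=j^{-1}\cos(\pi jU)$, where $j$ is a positive integer. The Kolmogorov disparity is $O(j^{-2})$. Integration by parts gives $|D(s,t)|\le|t|/(\pi j^2)$, so $\mathrm{HSIC}^{1/2}=\|D\|_{L^2(\text{Gaussian})}$ is also $O(j^{-2})$. But (1) at $w=(\pi/2,\pi j)$ gives $\mathbb H\ge1/(5j)$. Thus error $n^{-1/2}$ in those criteria permits $\mathbb H$ of order $n^{-1/4}$. In the other direction, (2) bounds $\mathrm{HSIC}^{1/2}$ by a constant times $\mathbb H$.

## 2. New results

### 2.1 An optimal polynomial hierarchy

Fix an integer level $k\ge1$, a radius $L\ge1$ and $\delta\in(0,1)$. Let $W'=(Z',\Omega')=W\mathbf 1\{|W|\le L\}$. Let $\tau=\mathbb P(|W|>L)$, and let $\widehat\tau$ be the corresponding sample fraction. With $e_k(x)=\sum_{j=0}^k(ix)^j/j!$, define
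$$Q_w(B)=\operatorname{Cov}_n\big(e_k(s\cdot Z'),\,e_k(t\cdot B\Omega')\big)=\sum_{m,q=1}^k\frac{i^{m+q}}{m!\,q!}\big\langle\widehat\Xi'_{m,q}(B),s^{\otimes m}\otimes t^{\otimes q}\big\rangle .$$
Here $\widehat\Xi'$ is computed from the truncated sample. So $Q_w$ is a polynomial of degree at most $k$ in $B$. If $|W|\le L$ almost surely, it is a linear combination of the same quantities that (FO) constrains at level $(k,k)$.

Choose a $1/(8L)$-net $G$ of the ball $\{w\in\mathbb R^{r+d}:|w|\le k/(8L)\}$ with at most $(2k+1)^{r+d}$ points. Set
$$\eta=\sqrt{\frac{v\log(1+kn)+\log(6/\delta)}n},\qquad\Delta=15\eta+6\widehat\tau+2e^{-k},$$
$$\widehat{\mathcal S}=\{B\in\mathcal B:\ |\operatorname{Re}Q_w(B)|\le\Delta\text{ and }|\operatorname{Im}Q_w(B)|\le\Delta\text{ for all }w\in G\}.$$
The estimator $\widehat B$ is any minimizer of $R_n$ over $\widehat{\mathcal S}$. Truncation enters only the constraints. All guarantees concern the untruncated decision $\widehat B\Omega$.

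**Theorem 1.** For every distribution, with probability at least $1-\delta$, we have $\mathcal S\subseteq\widehat{\mathcal S}$, $R(\widehat B)\le R^*+2r_n$, and
$$\sup_{B\in\widehat{\mathcal S}}\mathbb H(B)\le\frac{16L}k+3\Delta\le\frac{20L}k+63\eta+18\tau .$$

The middle quantity is observable, so it certifies fairness without any assumption on the distribution.

**Corollary.**

(a) *Rate.* Suppose $(\mathbb E|W|^\beta)^{1/\beta}\le M$ for some $\beta\in(0,\infty]$ and $M\ge1$, where $\beta=\infty$ means $|W|\le M$ almost surely. Take $L=Mn^{1/(2\beta)}$ and $k=\lceil L\sqrt n\rceil$. With probability at least $1-\delta$,
$$R(\widehat B)\le R^*+2r_n,\qquad\mathbb H(\widehat B)\le C\sqrt{\frac{(1+1/\beta)(p+r)\log(Mn)+\log(1/\delta)}n},$$
where $C$ is an absolute constant.

(b) *Universal consistency.* Take $L=n^{1/4}$, $k=\lceil\sqrt n\rceil$ and $\delta=n^{-2}$. For every distribution, $\widehat{\mathcal S}\to\mathcal S$ almost surely in Hausdorff distance. Suppose also that $R_n\to R$ almost surely, both pointwise and in the sense of epi-convergence (Assumption 3 of [1]). Then almost surely every cluster point of the estimators minimizes $R$ over $\mathcal S$.

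### 2.2 A matching lower bound

Let $\mathcal P$ consist of all laws with $\Omega=X\in[-1,1]^p$, $Z\in[-1,1]^r$, and $Y\in\mathbb R^d$ with $|Y|\le1$.

**Theorem 2.** Let $\mathcal B$ be the Frobenius unit ball and $R(B)=\mathbb E|Y-B\Omega|^2$. There are absolute constants $c,n_0>0$ such that, for all $d,p,r\ge1$, all $n\ge\max\{n_0,(p+r)^4\}$ and every estimator $\widehat B\in\mathcal B$,
$$\sup_{P\in\mathcal P}P^{\otimes n}\left(R(\widehat B)>R^*+\frac1{96}\ \text{ or }\ \mathbb H(\widehat B)\ge c\sqrt{\frac{(p+r)\log n}n}\right)\ge\frac13 .$$

On $\mathcal P$ the Corollary applies with $\beta=\infty$ and $M=\sqrt v$. For the empirical squared loss, expanding the square gives $\mathbb Er_n\le(1+2\sqrt p+p)/\sqrt n\le4n^{-1/4}$. Hence, in this range, **the minimax rate is $\sqrt{(p+r)\log n/n}$, up to absolute constants, for every $d$.** It does not improve if a constant excess risk of $1/96$ is allowed.

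### 2.3 The original hierarchy

Retuning (FO) cannot give the optimal rate.

**Theorem 3.** Let $d=p=r=1$ and $\mathcal B=[-1,1]$, and use squared loss. There are absolute constants $c,n_0>0$ with the following property. For every $n\ge n_0$ and all deterministic choices of $\mathfrak g,\mathfrak h$ and $\Delta_{m,q}\ge0$, there is a law in $\mathcal P$ under which, with probability at least $1/2$, every solution of (FO) satisfies
$$R(\widehat B)\ge R^*+1/8\qquad\text{or}\qquad\mathbb H(\widehat B)\ge c/\log n .$$

For each fixed distribution, however, (FO) converges much faster, and its level need not grow.

**Theorem 4.** Suppose $\mathbb Ee^{c|W|}<\infty$ for some $c>0$. There are integers $k_0,N\ge1$ and a constant $C$, depending on the law and on $\mathcal B$, for which the following hold. Write $\rho(B)=\max_{m,q\le k_0}\|\Xi_{m,q}(B)\|_\infty$.

(a) For all $B\in\mathcal B$ and all $(s,t)$,
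$$|D_B(s,t)|\le C(1+|t|)^N\rho(B),\qquad\mathbb H(B)\le C\rho(B)^{1/(N+1)}.\tag{3}$$
In particular, $\mathcal S=\{B\in\mathcal B:\rho(B)=0\}$.

(b) Suppose $\mathfrak g,\mathfrak h\ge k_0$ for all large $n$, and put $a_n=\max_{m,q\le k_0}\Delta_{m,q}+\sqrt{\log\log n/n}$. Almost surely, uniformly over the feasible set of (FO),
$$\mathbb H(B)=O\big(a_n^{1/(N+1)}\big),\qquad\mathrm{HSIC}(B\Omega,Z)^{1/2}=O(a_n),$$
where HSIC uses fixed Gaussian kernels.

(c) Fix $\mathfrak g,\mathfrak h\ge k_0$ and take $\Delta_{m,q}=\sqrt{\log n/n}$. Almost surely, the feasible set eventually contains $\mathcal S$ and converges to it in Hausdorff distance. If $\mathcal B$ is semialgebraic, this distance is $O(n^{-\kappa})$ for some $\kappa>0$. If in addition $R$ is Lipschitz, then $|R(\widehat B)-R^*|\le2r_n+O(n^{-\kappa})$.

The tolerances of [1] give $a_n=O(n^{-1/2}\log n)$ for bounded data and $a_n=O(n^{-1/6})$ for sub-Gaussian data. So, for each fixed law, both logarithmic rates of [1] become polynomial with the estimator unchanged.

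**Credit for ideas.** Changing the polynomial basis to avoid the ill-conditioning of monomial moments is familiar from moment matching; see [7]. Uniform control of empirical characteristic functions on growing sets is classical [8]. The lower bounds use the standard methods of Le Cam and Fano [9]. Belkin and Sinha [10] used Hilbert's basis theorem and semialgebraic geometry to identify parameters from finitely many moments. Moment polynomials in a projection direction appear in [11].

## 3. Proof of Theorem 1 and the Corollary

Put $T=k/(16L)$ and $F_B(w)=\operatorname{Cov}_n(e^{is\cdot Z'},e^{it\cdot B\Omega'})$.

**Step 1: concentration.** Let $\phi$ and $\phi'$ be the characteristic functions of $W$ and $W'$, and let $\widehat\phi'$ be the empirical version of $\phi'$. The ball of radius $2T$ in $\mathbb R^v$ has a $1/(4Ln)$-net with at most $(1+kn)^v$ points.

At each net point, Hoeffding's inequality shows that the real part of $\widehat\phi'-\phi'$ exceeds $\sqrt2\eta$ in absolute value with probability at most $2e^{-n\eta^2}$. The same holds for the imaginary part. So $|\widehat\phi'-\phi'|\le2\eta$ on the whole net, except with probability $2\delta/3$. Also $|\widehat\tau-\tau|\le\eta$, except with probability $2e^{-2n\eta^2}\le\delta/3$. We work on the event where both statements hold.

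The function $\widehat\phi'-\phi'$ is $2L$-Lipschitz, $1/(2n)\le\eta$, and $|\phi'-\phi|\le2\tau$. Therefore $|\widehat\phi'-\phi|\le3\eta+2\tau$ on the ball of radius $2T$. Now
$$D_B(s,t)=\phi(s,B^\top t)-\phi(s,0)\,\phi(0,B^\top t),$$
and $F_B$ is the same expression in $\widehat\phi'$. Since $|B^\top t|\le|t|$,
$$|F_B(w)-D_B(w)|\le9\eta+6\tau\le\Delta-2e^{-k}\qquad(B\in\mathcal B,\ |w|\le2T).\tag{4}$$

**Step 2: fair rules are feasible.** For $|w|\le2T$, both $|s\cdot Z'|$ and $|t\cdot B\Omega'|$ are at most $k/8$. For real $|x|\le k/8$,
$$|e^{ix}-e_k(x)|\le\frac{|x|^{k+1}}{(k+1)!}\le(e/8)^{k+1}\le e^{-k-1}=:\gamma .$$
Hence
$$|Q_w(B)-F_B(w)|\le2(2\gamma+\gamma^2)\le2e^{-k}.\tag{5}$$
If $B\in\mathcal S$, then $D_B\equiv0$, and (4) and (5) give $B\in\widehat{\mathcal S}$. For every such $B$,
$$R(\widehat B)\le R_n(\widehat B)+r_n\le R_n(B)+r_n\le R(B)+2r_n .$$
This proves the risk bound.

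**Step 3: the coarse net suffices.** We claim that
$$|F_B(w_0)|\le\max\Big\{\frac{32}k,\ 2\max_{g\in G}|F_B(g)|\Big\}\qquad(|w_0|\le T).\tag{6}$$
We use Bernstein's inequality [12, Ch. 11]: an entire function $f$ of exponential type at most $\sigma$ that is bounded on $\mathbb R$ satisfies $\sup_{\mathbb R}|f'|\le\sigma\sup_{\mathbb R}|f|$.

Write $\operatorname{sinc}x=\sin(x)/x$ and set
$$\Phi(w)=F_B(w)\operatorname{sinc}(L|w-w_0|).$$
The function $F_B$ is bounded by $2$ and is a finite sum of exponentials whose frequencies have norm at most $2L$. The second factor is a power series in $|w-w_0|^2$. Along any line with unit-speed parametrization, it therefore extends to an entire function, of type at most $L$. So $\Phi$ has type at most $3L$ along every line. By Bernstein's inequality it is $3LA$-Lipschitz, where $A=\sup|\Phi|$.

Since $\Phi$ vanishes at infinity, $A=|\Phi(w_*)|$ for some $w_*$. If $|w_*-w_0|>T$, then $A\le2/(LT)=32/k$. Otherwise $|w_*|\le2T$, so some $g\in G$ lies within $1/(8L)$ of $w_*$. Then $A\le|F_B(g)|+3A/8$, which gives $A\le2|F_B(g)|$. As $|F_B(w_0)|=|\Phi(w_0)|\le A$, this proves (6).

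**Step 4: feasible rules are nearly fair.** Let $B\in\widehat{\mathcal S}$. By (5), $|F_B|\le\sqrt2\Delta+2e^{-k}$ on $G$. Combining (4) and (6),
$$\sup_{|w|\le T}|D_B(w)|\le\frac{32}k+(2\sqrt2+1)\Delta+2e^{-k}\le\frac{32}k+5\Delta .$$
By (1) and $L\ge1$, we get $\mathbb H(B)\le16L/k+3\Delta$. The last inequality of the theorem follows from $\widehat\tau\le\tau+\eta$ and $6e^{-k}\le4L/k$. ∎

**Proof of the Corollary.** For (a), Markov's inequality gives $\tau\le n^{-1/2}$. Also $L/k\le n^{-1/2}$ and $1+kn\le3Mn^{3/2+1/(2\beta)}$. Substitute these in Theorem 1.

For (b), the Borel–Cantelli lemma shows that, almost surely, $\mathcal S\subseteq\widehat{\mathcal S}$ eventually and $\sup_{\widehat{\mathcal S}}\mathbb H\to0$. Suppose feasible points $B_n$ converge to $B$ along a subsequence. By (2) and dominated convergence, $D_B(w)=\lim D_{B_n}(w)=0$ for every $w$, so $B\in\mathcal S$. Compactness of $\mathcal B$ now gives Hausdorff convergence. If the $B_n$ are minimizers, then for every $B'\in\mathcal S$,
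$$R(B)\le\liminf R_n(B_n)\le\lim R_n(B')=R(B').\qquad∎$$

## 4. Proof of Theorem 2

Let $K=\lfloor n^{1/10}\rfloor$. Both constructions below use an amplitude $\varepsilon\le\sqrt{v\log K/n}$. Since $v\le n^{1/4}$, we have $Kv\varepsilon\le n^{-1/40}\sqrt{\log n}$. Choose $n_0$ so large that
$$K\ge16,\qquad\varepsilon\le\frac1{60Kv}.\tag{7}$$
In both constructions $U$ is the first coordinate of $\Omega$ and $Y=(U/2,0,\dots,0)$. We write $\mathbf e_1$ for a first basis vector.

### Case A: $r\ge p-1$, so that $r\ge v/3$

Take $\varepsilon^2=r\log K/n$ and $\Omega=(U,0,\dots,0)$. Under $P_0$, let $U$ be a uniform sign and let $Z$ be independent and uniform on $[-1,1]^r$. For $j\in\{1,\dots,K\}^r$ define
$$\frac{dP_j}{dP_0}=1+\varepsilon U\cos(\pi j\cdot Z).$$

Let $b$ be the $(1,1)$ entry of $B$. Under $P_0$ we have $R^*=0$, and $b<1/4$ implies $R(B)\ge(b-1/2)^2>1/16$.

Under $P_j$, suppose $b\ge1/4$, and take $s=\pi j$ and $t=\pi\mathbf e_1/(2b)$. Then $e^{it\cdot B\Omega}=iU$ has mean zero, and $D_B(s,t)=i\varepsilon/2$. Moreover $|w|\le\pi K\sqrt r+2\pi\le60Kv$. By (1) and (7), $\mathbb H(B)\ge\varepsilon/4$.

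The functions $U\cos(\pi j\cdot Z)$ are centered and orthogonal under $P_0$, with squared norm $1/2$. The mixture $\bar P=K^{-r}\sum_jP_j^{\otimes n}$ therefore satisfies
$$\chi^2(\bar P\,\|\,P_0^{\otimes n})=K^{-r}\big((1+\varepsilon^2/2)^n-1\big)\le K^{-r/2}\le\tfrac14 .$$
So the total variation distance is at most $1/4$, and
$$P_0^{\otimes n}(\widehat b<1/4)+\bar P(\widehat b\ge1/4)\ge3/4 .$$
One term is at least $3/8$. This proves the theorem in Case A.

### Case B: $p-1>r$, so that $p-1\ge v/2$

We hide a fair direction among $K^{p-1}$ candidates. Put
$$\varepsilon^2=\frac{(p-1)\log K}{4n},\qquad T=4\pi pK,\qquad\Theta=\frac1{2pK}\{1,\dots,K\}^{p-1}.$$
Every $\theta\in\Theta$ has $\|\theta\|_1\le1/2$. Distinct elements of $\Theta$ are more than $4/T$ apart in $\ell_\infty$.

Let $\Omega=(U,V)$, with $U$ uniform on $[-1,1]$. Independently, let $V=0$ with probability $1/2$, and let $V$ be uniform on $[-1,1]^{p-1}$ otherwise. Set $\sigma(V)=1$ if $V=0$ and $\sigma(V)=-1$ otherwise. Define
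$$\psi(x)=\cos(Tx)\,\mathbf 1\{|x|\le1/2\},\qquad\widehat\psi(a)=\int\psi(x)e^{iax}\,dx,$$
so that $\widehat\psi(T)=1/2$. Under $P_\theta$, let $Z=(Z_1,0,\dots,0)$, where $Z_1=\pm1$ and
$$\mathbb E_\theta[Z_1\mid\Omega]=\varepsilon\,\sigma(V)\,\psi(U+\theta\cdot V).$$

Because $|\theta\cdot V|\le1/2$, the support of $\psi(\cdot+\theta\cdot V)$ lies in $[-1,1]$. Integrating first over $U$ and then over $V$ gives
$$\mathbb E_\theta\big[Z_1e^{i(aU+u\cdot V)}\big]=\frac\varepsilon4\,\widehat\psi(a)\Big(1-\prod_{l=1}^{p-1}\operatorname{sinc}(u_l-a\theta_l)\Big).\tag{8}$$
In particular $\mathbb E_\theta Z_1=0$, so
$$D_B(s,t)=i\sin(s_1)\,\mathbb E_\theta\big[Z_1e^{it\cdot B\Omega}\big].$$

Expression (8) vanishes when $u=a\theta$. Hence the matrix with first row $(1/2,\theta/2)$ and all other rows zero is fair. It belongs to $\mathcal B$, and its risk is $|\theta|^2/24\le1/96$. Thus $R^*\le1/96$.

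Suppose $B$ has first row $(b_0,b')$ and $R(B)\le R^*+1/96$. Then $(b_0-1/2)^2/3\le R(B)\le1/48$, so $b_0\ge1/4$. Take $s=\pi\mathbf e_1/2$ and $t=T\mathbf e_1/b_0$. Then $|w|\le2+4T\le60Kv$, and (8) gives
$$|D_B(w)|=\frac\varepsilon8\Big|1-\prod_l\operatorname{sinc}\big(T(b'_l/b_0-\theta_l)\big)\Big| .$$
If $\|b'/b_0-\theta\|_\infty\ge2/T$, the product has absolute value at most $1/2$. Then (1) and (7) give $\mathbb H(B)\ge\varepsilon/32$.

Consequently, whenever $R(\widehat B)\le R^*+1/96$ and $\mathbb H(\widehat B)<\varepsilon/32$, the point of $\Theta$ nearest to $\widehat b'/\widehat b_0$ in $\ell_\infty$ is $\theta$.

Let $P_0$ be the law obtained by setting $\varepsilon=0$. Then $\mathrm{KL}(P_\theta\|P_0)\le\chi^2(P_\theta\|P_0)\le\varepsilon^2$. By Fano's inequality, every decoder of a uniform $\theta\in\Theta$ errs with probability at least
$$1-\frac{n\varepsilon^2+\log2}{(p-1)\log K}\ge\frac12 .$$
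This proves the theorem in Case B. ∎

## 5. Proof of Theorem 3

**A parity example.** Let $\xi_1,\dots,\xi_\ell$ be independent uniform signs, let $0<a\le1$, and set
$$\Omega=\frac a\ell\sum_{j=1}^\ell\xi_j,\qquad Z=\prod_{j=1}^\ell\xi_j.\tag{9}$$
For $q<\ell$, every monomial in $\Omega^q$ omits some $\xi_j$, so $\mathbb E[Z\Omega^q]=0$. On the other hand,
$$D_b(\pi/2,t)=i\big(i\sin(abt/\ell)\big)^\ell .$$
Taking $t=\pi\ell/(2ab)$ in (1) gives
$$\mathbb H(b)\ge\frac{ab}{\pi\ell}\qquad(0<b\le1).\tag{10}$$

In both cases below, $Y=\Omega$ and $Z=\pm1$. Then $\widehat\Xi_{m,q}(b)$ vanishes for even $m$ and equals $b^q\operatorname{Cov}_n(Z,\Omega^q)$ for odd $m$.

**Case 1: some imposed constraint with $m$ odd has $\Delta_{m,q}\le2^{-q-2}n^{-1/2}$.** Let $\Omega$ be uniform on $\{0,1\}$, and let $Z$ be an independent uniform sign. Then $R^*=0$ and $\Omega^q=\Omega$. Also $\sqrt n\operatorname{Cov}_n(Z,\Omega)$ converges in law to $N(0,1/4)$.

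Since $\mathbb P(|N(0,1)|>1/2)>0.6$, for $n\ge n_0$ we have $|\operatorname{Cov}_n(Z,\Omega)|>1/(4\sqrt n)$ with probability at least $1/2$. On this event every feasible $b$ has $|b|<1/2$, so $R(b)=(1-b)^2/2\ge1/8$.

**Case 2: every imposed constraint with $m$ odd has $\Delta_{m,q}>2^{-q-2}n^{-1/2}$.** Use (9) with $a=1/100$ and with $\ell$ the least odd integer that is at least $\log n$. Since $|\Omega|\le a$ and $\mathbb EZ=0$,
$$\mathbb E|\operatorname{Cov}_n(Z,\Omega^q)|\le a^q\mathbf 1\{q\ge\ell\}+2a^q/\sqrt n .$$
By Markov's inequality and a union bound over $q$, the probability that $b=1$ is infeasible is at most
$$\sum_{q\ge1}2^{q+2}\sqrt n\Big(a^q\mathbf 1\{q\ge\ell\}+\frac{2a^q}{\sqrt n}\Big)=\frac{4\sqrt n\,(2a)^\ell+16a}{1-2a}.$$
This is below $1/4$ for $n\ge n_0$.

As $\ell$ is odd, $\Omega$ never vanishes, so $b=1$ is the only zero of $R_n$. Whenever it is feasible, it is therefore the unique solution of (FO). By (10), $\mathbb H(1)\ge c/\log n$. ∎

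## 6. Proof of Theorem 4

Besides Hilbert's basis theorem, we use two published results.

* **Malgrange's theorem** [13, Ch. VI]. An ideal of $C^\infty(\mathbb R^m)$ generated by finitely many real-analytic functions is closed in the usual Fréchet topology. Separating real and imaginary parts gives the same statement for complex-valued smooth functions and real generators.
* **Łojasiewicz's inequality** [14, §2.6]. Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, with $f^{-1}(0)\subseteq g^{-1}(0)$. Then $|g|\le C|f|^\alpha$ on that set for some $C,\alpha>0$.

**Step 1: finitely many generators.** The entries of all the tensors $\Xi_{m,q}(B)$ are real polynomials in $B$. By Hilbert's basis theorem, there is $k_0$ such that the ideal they generate is already generated by the entries with $m,q\le k_0$. Call these entries $f_1,\dots,f_J$, so that $\rho=\max_j|f_j|$.

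Let $\mathcal E=C^\infty(\mathbb R^{d\times p};\mathbb C)$ and $\mathcal I=\sum_jf_j\mathcal E$. By Malgrange's theorem, $\mathcal I$ is closed in $\mathcal E$.

**Step 2: for every $w$, the function $B\mapsto D_B(w)$ belongs to $\mathcal I$.** This function is smooth because $W$ has all moments. By the Hahn–Banach theorem, it suffices to show that it is annihilated by every continuous linear functional $\Lambda$ on $\mathcal E$ that vanishes on $\mathcal I$. Such a functional satisfies $|\Lambda f|\le C\|f\|_{C^{N_1}(K_1)}$ for some integer $N_1$ and closed ball $K_1$.

Let $\widetilde Z$ be a copy of $Z$ independent of $W$. Define the random entire function
$$g(\zeta)=\Lambda\Big(B\mapsto\big(e^{i\zeta s\cdot Z}-e^{i\zeta s\cdot\widetilde Z}\big)e^{i\zeta t\cdot B\Omega}\Big).$$
With a constant $C'$ depending on $w$ and $\Lambda$,
$$|g(\zeta)|\le C'(1+|\zeta||W|)^{N_1}\exp\big(C'|\operatorname{Im}\zeta|\,(|W|+|\widetilde Z|)\big).$$
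By the exponential moment, $\mathbb Eg(\zeta)$ is holomorphic in a strip around the real axis and may be differentiated under the expectation.

For real $\zeta$, the argument of $\Lambda$ and its $\zeta$-derivatives are integrable in $C^{N_1}(K_1)$, so $\Lambda$ commutes with expectation. Thus $\mathbb Eg(\zeta)=\Lambda(B\mapsto D_B(\zeta w))$ for real $\zeta$, and the $j$th derivative at zero is
$$i^j\sum_{m=0}^j\binom jm\Lambda\Big(B\mapsto\operatorname{Cov}\big((s\cdot Z)^m,(t\cdot B\Omega)^{j-m}\big)\Big).$$
Each covariance is zero or a linear combination of entries of $\Xi_{m,j-m}$, so it lies in $\mathcal I$. All derivatives at zero therefore vanish, and $\mathbb Eg\equiv0$ on the strip. Taking $\zeta=1$ completes the step.

**Step 3: division with bounds.** The map $(h_1,\dots,h_J)\mapsto\sum_jh_jf_j$ is a continuous linear surjection from $\mathcal E^J$ onto $\mathcal I$. Both are Fréchet spaces, so the map is open. The image of the neighborhood $\{\sum_j\sup_{\mathcal B}|h_j|<1\}$ therefore contains
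$$\{f\in\mathcal I:\|f\|_{C^N(K_2)}<1/C_0\}$$
for some $N\ge1$, $C_0>0$ and closed ball $K_2\supseteq\mathcal B$. By homogeneity,
$$|f(B)|\le C_0\|f\|_{C^N(K_2)}\,\rho(B)\qquad(f\in\mathcal I,\ B\in\mathcal B).$$

Every $B$-derivative of $D_B(s,t)$ of order at most $N$ is bounded by $2\mathbb E(1+|t||\Omega|)^N\le C(1+|t|)^N$. With Step 2, this proves the first inequality in (3).

If $0<\rho(B)\le1$, the second inequality follows from (1) with $T=\rho(B)^{-1/(N+1)}$. If $\rho(B)>1$, it follows from $\mathbb H\le1$. If $\rho(B)=0$, then $D_B\equiv0$, so $\mathbb H(B)=0$ and $B\in\mathcal S$. Conversely, independence implies $\rho(B)=0$. This proves (a).

**Step 4: sampling.** For fixed $m,q$, the coefficients of the polynomial $\widehat\Xi_{m,q}$ are empirical covariances of finitely many monomials in $W$. The law of the iterated logarithm gives, almost surely,
$$\sup_{B\in\mathcal B}\|\widehat\Xi_{m,q}(B)-\Xi_{m,q}(B)\|_\infty=O\big(\sqrt{\log\log n/n}\big).\tag{11}$$
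Hence $\rho=O(a_n)$ uniformly on the feasible set. Part (b) follows from (3), integrating the square of the first inequality against a Gaussian measure for HSIC.

In (c) there is a fixed finite number of constraints, so (11) shows that eventually all fair rules are feasible. On the feasible set $\rho=O(\sqrt{\log n/n})$. Since $\rho$ is continuous on the compact set $\mathcal B$ and has zero set $\mathcal S$, Hausdorff convergence follows.

If $\mathcal B$ is semialgebraic, then so is $\mathcal S$, by (a). Łojasiewicz's inequality gives $\operatorname{dist}(B,\mathcal S)\le C\rho(B)^\alpha$, so any $\kappa<\alpha/2$ works. Finally, $R(\widehat B)\le R^*+2r_n$ as in Section 3, while a Lipschitz risk satisfies $R(\widehat B)\ge R^*-C\operatorname{dist}(\widehat B,\mathcal S)$. ∎

## 7. Sharpness and limitations

**The level.** For bounded data, the Corollary uses degree of order $\sqrt n$, whereas [1] uses degree of order $\log n$. The order $1/k$ of the bias cannot be improved by constraints on moments of order $k$, even with infinite data. Indeed, take $a=b=1$ and $\ell=k+1$ in (9). Then every $\Xi_{m,q}$ with $q\le k$ vanishes, but $\mathbb H\ge1/(\pi(k+1))$. The number of constraints is polynomial in $n$ for fixed $d+r$. As in [1], the programs are generally nonconvex, and no running-time bound is claimed.

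**The constants in Theorem 4.** They must depend on the law. Example (9) requires $k_0\ge\ell$. It also has $\rho(b)\le b^\ell$ for $0<b\le1$, so (10) forces $N+1\ge\ell$.

**The metric.** The optimality statements concern $\mathbb H$, the criterion of [1]. As noted there, small $\mathbb H$ does not imply small Kolmogorov disparity.
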